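\documentclass[aps,prd,twocolumn,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bT}{\bm{T}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\Om}{\bm{\Omega}}
\newcommand{\Lam}{\bm{\Lambda}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Ic}{I_{\rm crust}}
\newcommand{\eom}{\epsilon_{\Omega}}

\begin{document}

\title{Gravitational Wave Excitation of Triaxial Neutron Star Wobble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how gravitational wave (gw) back-reaction changes the free
precession of a neutron star (NS) with a triaxial deformation, at any wobble
angle. For an axisymmetric deformation, gw's are known to damp the wobble. We
find that this fails once the triaxiality $\delta$ (the ratio of the smaller to
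the larger gap between successive principal moments) exceeds
$(1+\sqrt{33})/16\approx0.42$. Steady rotation is then unstable about all three
principal axes, and the star is driven to a wobble of finite amplitude, which it
keeps as it spins down. We obtain the averaged evolution equation in closed
form, and prove that it has exactly one attracting amplitude up to
$\delta\approx0.82$ and exactly two beyond that. At $\delta=1$ the final wobble
angle oscillates between $25^\circ$ and $36^\circ$. The rigid-body equation is
derived both from the radiated fluxes and from the Burke-Thorne force. An exact
relabelling identity then extends it to an elastic crust with a fluid core, with
no expansion in the size of the centrifugal bulge. We also find the crust-core
friction needed to suppress the instability; standard estimates for a superfluid
core exceed it.
\end{abstract}

\maketitle

\section{Introduction}

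The subject of this paper is the long-term effect of gravitational wave (gw)
emission on a freely precessing neutron star (NS) with three unequal principal
moments. A deformation that is supported by crustal stresses has no reason to be
axisymmetric, so this is the generic case. The outcome decides whether a star
left to radiate ends up emitting a single line, at twice its spin frequency, or
the richer spectrum of a precessing body.

The axisymmetric problem is well understood. Bertotti and Anile \cite{ba73}
found the damping rate for a rigid symmetric top. Cutler and Jones \cite{cj01}
corrected their treatment of elasticity, and showed that a small wobble angle
$\theta$ decays as
\be\label{cj}
\frac{\dot\theta}{\theta}=-\frac{\kappa\,\Omega^4}{\Ic}\,\Delta I_d^2 ,
\qquad \kappa\equiv\frac{2G}{5c^5}.
\ee
Here $\Omega$ is the angular velocity, $\Delta I_d$ is the asymmetry that is
fixed in the crust, and $\Ic$ is the crust's moment of inertia. Oblate and
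prolate stars are damped alike. Later models of precessing NS's have adopted
this rate \cite{ja01,ja02}.

For triaxial stars the waveform has been worked out in detail
\cite{z80,vdb05,gao20}, but with the precession held fixed. The closest
treatment of back-reaction that we know of is by He et al.\ \cite{he26}. They
expand the luminosity for small wobble and small triaxiality, and report a slow
decrease of the wobble in their example. More is known about {\it
electromagnetic} torques, which damp or amplify wobble according to the
orientation of the magnetic dipole \cite{g70,m00}. Wasserman et al.\ \cite{w22}
averaged that torque over triaxial precession, and we use the same kind of
averaging. The gw problem has no free orientation, because the tensor that
radiates is the one that causes the precession.

We will show that gw's need not damp wobble at all. Let $d_1,d_2,d_3$ be the
principal values of the deformation's inertia tensor, with $d_3$ the largest or
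the smallest. For a small wobble about axis 3, Eq.~(\ref{cj}) is replaced by
\be\label{main}
\frac{\dot\theta}{\theta}=-\frac{\kappa\,\Omega^4}{\Ic}
\left[(d_3-d_1)(d_3-d_2)-8(d_2-d_1)^2\right].
\ee
For a wide range of shapes the bracket is negative for {\it both} extreme axes.
Rotation about the intermediate axis is dynamically unstable, so such a star has
no stable state of steady rotation. We follow the evolution at arbitrary
amplitude and find all of its final states.

The paper is laid out as follows. In \S\ref{sec:flux} we obtain the evolution
equation for a rigid body from the radiated energy and angular momentum, and in
\S\ref{sec:force} we confirm it using the local radiation reaction force. In
\S\ref{sec:final} we classify its solutions. In \S\ref{sec:elastic} we derive an
exact equation of motion for an elastic body, and in \S\ref{sec:elasticrr} we
use it to include radiation reaction. In \S\ref{sec:core} we add a liquid core,
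with and without friction. In \S\ref{sec:concl} we discuss when the effect can
matter. Throughout, the star is Newtonian, and we work to leading order in the
deformation and in the mass quadrupole radiation reaction.

\section{Radiation reaction for a triaxial rigid body: Energy and angular
momentum balance}\label{sec:flux}

Write the inertia tensor as $I\delta_{ab}+D_{ab}$, where $D$ is trace-free, with
eigenvalues $d_1\le d_2\le d_3$ that are small compared to $I$. We define
\begin{align}
f(x)&=(x-d_1)(x-d_2)(x-d_3)=x^3-px-q,\\
\delta&=\frac{d_2-d_1}{d_3-d_2},
\end{align}
so that $p=\frac12{\rm tr}\,D^2$ and $q=\det D$. With $\bn=\bJ/J$ the direction
of the angular momentum, let
\be
s=\bn\cdot D\bn,\qquad \bw=D\bn-s\bn,\qquad W=|\bw|^2 .
\ee
To first order in $D$, the angular velocity and energy are
\be\label{OmE}
\Om=\Omega\left(\bn-\frac{\bw}{I}\right),\qquad
E=\frac{J^2}{2I}\left(1-\frac{s}{I}\right).
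\ee
Here $\Omega\equiv\bn\cdot\Om=2E/J$ is exactly constant in the free motion, and
is exactly $\partial E/\partial J$ at fixed $\bn$. In the body frame Euler's
equations read
\be\label{euler}
I\dot{\bn}=-\Omega\,\bn\times\bw .
\ee

Thus $\bn$ moves along a curve of constant $s$, and $s$ measures the size of the
wobble. For $d_2<s<d_3$ the curve encircles axis 3, and the angle $\theta$
between $\bn$ and that axis oscillates over the range
\be\label{range}
\frac{d_3-s}{d_3-d_1}\le\sin^2\theta\le\frac{d_3-s}{d_3-d_2}.
\ee
For $d_1<s<d_2$ the curve encircles axis 1, and $s=d_2$ is the separatrix. When
the body radiates, Eq.~(\ref{OmE}) gives
\be\label{balance}
\dot E-\Omega\dot J=-\tfrac12\Omega^2\dot s .
\ee

At any instant we may take the $z$ axis along $\bn$ and the $x$ axis along
$\bw$. Then
\be\label{Dmat}
D=\begin{pmatrix} a-s/2 & b & w\\ b & -a-s/2 & 0\\ w&0&s\end{pmatrix}
\ee
for some $a$ and $b$. Put $V=a^2+b^2$. Evaluating ${\rm tr}\,D^2$ and
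$\det(s-D)$ in this frame gives the identities
\be\label{ident}
p=\tfrac34s^2+W+V,\qquad f(s)=-W\left(a+\tfrac32s\right).
\ee

Now take inertial axes $x',y',z'$, with $z'$ along $\bJ$. The component
$D_{z'z'}=s$ is constant, so the radiation comes from
\begin{align}
A_1&=D_{x'z'}+iD_{y'z'},\nonumber\\
A_2&=\tfrac12(D_{x'x'}-D_{y'y'})+iD_{x'y'},
\end{align}
with $|A_1|^2=W$ and $|A_2|^2=V$. By the quadrupole formulae \cite{mtw}, a
Fourier component $Ae^{i\omega t}$ of $A_m$ removes energy at the rate
$\kappa\omega^6|A|^2$ and angular momentum at the rate $\kappa m\omega^5|A|^2$.

We have $\dot A_m=im\Omega A_m+B_m$, where the small term $B_m$ is due to the
transverse angular velocity $-\Omega\bw/I$. The spectrum of $A_m$ is therefore
concentrated near $m\Omega$, and $\sum(\omega-m\Omega)|A|^2$ is the time average
of ${\rm Im}(A_m^*B_m)$. Denoting time averages by bars, we obtain to leading
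order
\begin{align}
\dot J&=-\kappa\Omega^5\left(\Wb+64\Vb\right),\label{Jdot}\\
\dot E-\Omega\dot J&=-\kappa\sum_{m=1,2}(m\Omega)^5\,
\overline{{\rm Im}(A_m^*B_m)} .\label{excess}
\end{align}
The products $A_m^*B_m$ are unchanged by rotations about $\bJ$, so we can
evaluate them in the frame of Eq.~(\ref{Dmat}). There $A_1=w$ and $A_2=a+ib$,
and a rotation about $x$ at the rate $-\Omega w/I$ gives
\be
B_1=\frac{\Omega w}{I}\left[-b+i\left(a+\tfrac32s\right)\right],\qquad
B_2=\frac{i\Omega W}{I}.
\ee
Equations (\ref{balance}) and (\ref{excess}) now yield
\be\label{sdot0}
\dot s=\frac{2\kappa\Omega^4}{I}
\left[\,\overline{W\left(a+\tfrac32s\right)}+32\,\overline{Wa}\,\right].
\ee
Eliminating $a$ and $V$ by means of Eq.~(\ref{ident}), we arrive at
\begin{align}
\dot s&=\frac{96\kappa\Omega^4}{I}\,F(s),\label{sdot}\\
\dot\Omega&=-\frac{\kappa\Omega^5}{I}\left(64p-48s^2-63\Wb\right),\label{Omdot}
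\end{align}
where
\be\label{F}
F(s)=-g\,f(s)-s\,\Wb(s),\qquad g=\frac{11}{16}.
\ee
These equations hold for every shape and every wobble angle.

For a symmetric top with $d_3-d_1=d_3-d_2=\Delta I$ we have
$s=\Delta I(\cos^2\theta-\frac13)$, $W=\Delta I^2\sin^2\theta\cos^2\theta$ and
$f=-\Delta I^3\sin^2\theta\cos^4\theta$. Equation (\ref{sdot}) becomes
\be\label{axi}
\dot\theta=-\frac{\kappa\Omega^4\Delta I^2}{I}\sin\theta\cos\theta\,
(\cos^2\theta+16\sin^2\theta),
\ee
which is the known result \cite{ba73,cj01}.

For a triaxial body with a small wobble about axis 3,
\begin{align}
d_3-s&=(d_3-d_1)n_1^2+(d_3-d_2)n_2^2,\nonumber\\
W&\simeq(d_3-d_1)^2n_1^2+(d_3-d_2)^2n_2^2 .
\end{align}
The motion is harmonic, so the two terms in the first line have equal averages,
and $\Wb\simeq\frac32d_3(d_3-s)$.\footnote{With this value, and with the
axisymmetric limit, Eq.~(\ref{Omdot}) reproduces the four terms of the expansion
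in Eq.~(32) of Ref.~\cite{he26}.} Using
$9d_3^2=4(d_3-d_1)(d_3-d_2)+(d_2-d_1)^2$, we find
\be\label{Fsmall}
\frac{F}{d_3-s}\to\left(g-\tfrac23\right)(d_3-d_1)(d_3-d_2)
-\tfrac16(d_2-d_1)^2 .
\ee
The wobble amplitude is proportional to $(d_3-s)^{1/2}$, so this is
Eq.~(\ref{main}) with $I$ in place of $\Ic$.

The two terms have a simple meaning. The action of the wobble is proportional to
$J\theta^2$, and it decays at the rate $2\kappa\Omega^4(d_3-d_1)(d_3-d_2)/I$
through emission near the frequency $\Omega$. The line at $2\Omega$ leaves this
action alone, but it drains $J$ at the fractional rate
$16\kappa\Omega^4(d_2-d_1)^2/I$. If the second rate is the larger, $\theta$ must
grow.

\section{Radiation reaction for a triaxial rigid body: Local force}
\label{sec:force}

We next obtain Eq.~(\ref{sdot}) from the instantaneous torque, which will also
be needed for the elastic star. A potential $\Psi_{ab}x^ax^b$, with $\Psi$
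symmetric, exerts on the body the torque
\be\label{Tdef}
T_a[\Psi]=2\epsilon_{abc}D_{bd}\Psi_{cd}.
\ee
The Burke-Thorne potential \cite{mtw} is $\Phi^{RR}=\Phi_{ab}x^ax^b$, where
$\Phi=-\frac12\kappa\,d^5D/dt^5$ and the derivatives are taken in the inertial
frame. To leading order they multiply $A_m$ by $i(m\Omega)^5$. In the frame of
Eq.~(\ref{Dmat}) we therefore have $\Phi=\Phi_1+\Phi_2$, with
\begin{align}
\Phi_1&=-\frac{\kappa\Omega^5}{2}
\begin{pmatrix}0&0&0\\0&0&w\\0&w&0\end{pmatrix},\nonumber\\
\Phi_2&=-16\kappa\Omega^5
\begin{pmatrix}-b&a&0\\a&b&0\\0&0&0\end{pmatrix}.\label{Phim}
\end{align}
The torques $\bT_m=\bT[\Phi_m]$ have the components
\begin{align}
\bT_1&=\kappa\Omega^5\left(w\left(a+\tfrac32s\right),\;wb,\;-W\right),
\nonumber\\
\bT_2&=32\kappa\Omega^5\left(wa,\;wb,\;-2V\right).\label{Tm}
\end{align}
The $z$ components reproduce Eq.~(\ref{Jdot}). The transverse components add
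$\bT_\perp/J$ to $\dot{\bn}$, so that
\be\label{inst}
\dot s=2\bw\cdot\dot{\bn}=\frac{2wT_x}{I\Omega}
=-\frac{96\kappa\Omega^4}{I}\left[g f(s)+sW\right].
\ee
The ratio of this evolution rate to the precession frequency is of order
$\kappa\Omega^3|D|$, which is $3\times10^{-11}$ for $|D|=10^{38}\,{\rm g\,cm^2}$
at a spin frequency of 1 kHz. We may therefore average over the precession, and
we recover Eq.~(\ref{sdot}).

\section{Final state of the wobble}\label{sec:final}

By Eq.~(\ref{Omdot}), $\Omega^{-4}$ grows at most linearly in time, so
$\int\Omega^4dt$ diverges. Spin-down thus slows the evolution of $s$ but never
halts it, and the final state is decided by the sign of $F$. For later use we
let $g$ be any constant in the range $2/3<g<3/4$.

Equation (\ref{sdot}) is invariant under $D\to-D$, $s\to-s$. This exchanges axes
1 and 3 and sends $\delta$ to $1/\delta$. It is therefore enough to study the
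interval $d_2<s<d_3$, where $f<0$, for all $\delta>0$.

\subsection{Averaging over the precession}

The relations $\sum n_i^2=1$, $\sum d_in_i^2=s$ and $\sum d_i^2n_i^2=W+s^2$ have
the solution
\be
n_i^2=\frac{W-W_i}{f'(d_i)},\qquad W_i=-\frac{f(s)}{s-d_i}.
\ee
Here $W_3<0<W_1<W_2$, and $W$ oscillates between $W_1$ and $W_2$. Equation
(\ref{euler}) gives $\dot W\propto n_1n_2n_3$. Setting
$W=W_1\sin^2\varphi+W_2\cos^2\varphi$, we find
$dt\propto(W-W_3)^{-1/2}d\varphi$. Hence $\Wb=M(W_1,W_2,W_3)$, where
\begin{align}
M(u_1,u_2,u_3)&=u_3+N_{1/2}/N_{-1/2},\nonumber\\
N_r&=\int_0^{\pi/2}\!(u_1\sin^2\varphi+u_2\cos^2\varphi-u_3)^r\,d\varphi .
\end{align}
Let $R=\mathsf E(k)/\mathsf K(k)$ be the ratio of the complete elliptic
integrals. Then
\begin{align}
\Wb&=(s-d_1)\left[(d_3-d_2)R-(s-d_2)\right],\label{Wbar}\\
k^2&=\delta\,\frac{d_3-s}{s-d_1}=1-(1+\delta)\frac{s-d_2}{s-d_1}.
\end{align}
This puts Eqs.~(\ref{sdot}) and (\ref{Omdot}) in closed form.

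We need two properties of the average. First, raising $u_1$ or $u_2$ increases
$N_{1/2}$ and decreases $N_{-1/2}$, so $\partial M/\partial u_1$ and
$\partial M/\partial u_2$ are positive, while
\be\label{mono}
\frac{\partial M}{\partial u_3}
=\frac12\left(1-\frac{N_{1/2}N_{-3/2}}{N_{-1/2}^2}\right)\le0
\ee
by the Cauchy-Schwarz inequality. Second, the standard derivatives of
$\mathsf E$ and $\mathsf K$ give
\be
\frac{dR}{ds}=\frac{(d_3-d_2)\left[R^2+(1-k^2)(1-2R)\right]}
{2(s-d_2)(d_3-s)} .
\ee
On eliminating $R$ with Eq.~(\ref{Wbar}), this becomes
\be\label{riccati}
\frac{d\Wb}{ds}=-\frac32s-\frac{\Wb^{\,2}}{2f}.
\ee
(Counting zeros with such a Riccati equation is a standard device in the theory
of limit cycles \cite{cl07}.)

\subsection{Counting the stationary wobbles}

Write $F=|f|\,(g-H)$, where $H=s\Wb/|f|$. With $z_i=s/(s-d_i)$ and
$\beta=(1-R)/k^2$, we have for $s>0$
\be\label{H}
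H=M(z_1,z_2,z_3)=z_2-(z_2-z_1)\beta .
\ee
As $s\to d_3$ we have $\beta\to\frac12$, and so
\be\label{Hend}
H(d_3)=\frac23+\frac{\delta^2}{6(1+\delta)} .
\ee
This increases with $\delta$, and equals $3/4$ at $\delta=1$. It passes through
$g$ at a single value $\delta_1<1$. For $g=11/16$ we have
$8\delta_1^2=1+\delta_1$, or
\be
\delta_1=\frac{1+\sqrt{33}}{16}\approx0.4215 .
\ee

Suppose first that $\delta\le1$, so that $d_2\le0$. For $s\le0$ we have
$H\le0<g$. For $s>0$ the derivatives $dz_i/ds=-d_i/(s-d_i)^2$ are respectively
positive, non-negative and negative. The monotonicity of $M$ then gives
$dH/ds>0$. Moreover $H\to0$ as $s\to0$. (When $d_2=0$ this follows from $z_2=1$,
$z_1\to0$ and $\beta\to1$.) Consequently $F>0$ on the whole interval if
$\delta\le\delta_1$. If $\delta_1<\delta\le1$, then $F$ has exactly one zero.
There $dF/ds<0$, so the zero is attracting.

Suppose next that $\delta>1$, so that $d_2>0$ and $q<0$. Now $F$ is negative
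near both ends of the interval. Near $d_3$ this follows from Eq.~(\ref{Hend}).
Near $d_2$ it holds because $f$ vanishes linearly, whereas $\Wb$ vanishes only
as $1/\mathsf K$, the inverse of a logarithm. From Eqs.~(\ref{F}) and
(\ref{riccati}),
\be\label{Fode}
2s\frac{dF}{ds}=C(s)+\left(2+2g+\frac Ff\right)F,
\ee
where
\begin{align}
C(s)&=3s^3-2gsf'+g(2+g)f\nonumber\\
&=(1-g)(3-g)s^3-g^2ps-g(2+g)q .\label{C}
\end{align}
Define $\tilde F=F\exp[-\int(2+2g+F/f)\,ds/2s]$. It has the sign of $F$, and its
derivative has the sign of $C$.

Since $C(0)>0$ and $C$ is strictly convex for $s>0$, its signs on our interval
form part or all of the pattern $+,-,+$. So $\tilde F$ has at most one local
maximum, located at the smaller positive root $s_C$ of $C$. On a final rising
stretch $\tilde F$ must be negative, because it is negative near $d_3$. There
are thus three possibilities. If $s_C$ lies in the interval and $H(s_C)<g$, then
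$F$ has exactly two zeros, both simple; the lower one repels and the upper one
attracts. If $H(s_C)=g$ there, the two zeros merge. In every other case $F<0$
throughout.

To see which shapes have two zeros, scale $D$ so that
$(d_1,d_2,d_3)=(-1,e,1-e)$. Then $\delta=(1+e)/(1-2e)$ increases with $e$, and
the interval $e<s<1-e$ shrinks. At fixed $s$, increasing $e$ leaves $z_1$ alone,
raises $z_2$ and lowers $z_3$, so it strictly increases $H$. Thus if $H\le g$
somewhere for one value of $\delta$, then $H<g$ at the same $s$ for every
smaller $\delta>1$.

For $\delta$ just above 1 we do have $H<g$ somewhere, by continuity from
$\delta=1$. As $\delta\to\infty$ the interval shrinks to the double root of $f$,
where $C=3s^3>0$, so for large $\delta$ there are no zeros. It follows that
there is a single finite threshold $\delta_*>1$, with two zeros for
$1<\delta<\delta_*$ and none for $\delta>\delta_*$.

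For $g=11/16$ we have $256\,C=185s^3-121ps-473q$, and the threshold can be
located by hand from Eq.~(\ref{H}). In units where $d_3-d_2=1$,
\be
\begin{array}{ccccc}
\delta & s_C & k^2 & \beta & H(s_C)\\ \hline
1.21 & 0.3096 & 0.6347 & 0.5621 & 0.686\\
1.22 & 0.3298 & 0.6144 & 0.5589 & 0.692
\end{array}
\ee
These values lie on either side of $g=0.6875$, so $1.21<\delta_*<1.22$. We write
$\delta_2=1/\delta_*\approx0.82$.

\subsection{The three outcomes}

We can now join the two sides of the separatrix. By reversing the sign of $D$ if
necessary, take $\delta\le1$. Axis 3 is then the axis about which the body is
most nearly symmetric, and $\delta$ is the triaxiality quoted in the abstract.
Motion about axis 1 is described by the results above for $1/\delta$, with the
signs of $s$ and $F$ reversed.

For $0<\delta<1$ we have $F\simeq|d_2|\Wb>0$ on both sides of the separatrix.
Since $1/\Wb$ diverges only logarithmically, $\int ds/F$ converges there. The
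star therefore crosses from axis 1 to axis 3 in a finite time. The unaveraged
Eq.~(\ref{inst}) confirms that crossings occur only in this direction, since it
gives $\dot s\ge0$ at $s=d_2$.\footnote{Rotation by $\pi$ about axis 3 is a
symmetry of the problem. Once the points that it relates are identified, the
separatrix is a figure of eight, and $s$ increases along both loops. For this
situation Neishtadt \cite{n17} proves that averaged solutions, joined across the
separatrix, approximate the true motion outside a set of initial data whose
measure tends to zero with the strength of the perturbation.}

Leaving aside bodies that start exactly in a stationary state, the averaged
evolution is as follows.
\begin{enumerate}
\item For $\delta\le\delta_1$, every wobble dies away, and the body ends in
steady rotation about axis 3. [For $\delta=0$ see Eq.~(\ref{axi}).]
\item For $\delta_1<\delta<\delta_2$, steady rotation is unstable about all
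three axes. Every motion tends to a precession about axis 3 with one and the
same non-zero amplitude.
\item For $\delta_2<\delta\le1$, steady rotation is again unstable about all
three axes, and there are exactly two attracting values of $s$. One describes
precession about axis 3 and the other precession about axis 1. Their basins are
divided by a single repelling precession about axis 1, or by the separatrix when
$\delta=1$.
\end{enumerate}
The final wobble depends on the shape $\delta$, but not on the size of the
deformation or on the spin rate. Table~\ref{tab} gives examples. Once $s$ has
settled, Eq.~(\ref{Omdot}) gives $\dot\Omega\propto-\Omega^5$, so the mean
braking index is 5, as it is for a star that does not precess.

\begin{table}[t]
\caption{The attracting precession about axis 3, from $H=11/16$ and
Eq.~(\ref{range}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\delta$ & $(d_3-s)/(d_3-d_2)$ & $k^2$ & $\beta$ & range of $\theta$\\ \hline
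0.50 & 0.0286 & 0.0097 & 0.5006 & $7.9^\circ$--$9.7^\circ$\\
0.75 & 0.1548 & 0.0728 & 0.5047 & $17.3^\circ$--$23.2^\circ$\\
1.00 & 0.3520 & 0.2136 & 0.5150 & $24.8^\circ$--$36.4^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Torque-free precession of triaxial elastic bodies}\label{sec:elastic}

An elastic star has a centrifugal bulge $\Delta I_\Omega=\eom I$ that is usually
far larger than $D$. The radiation reaction force exerts a torque on this bulge,
and it also changes the star's shape. Cutler and Jones \cite{cj01} found, for
small axisymmetric wobble, that these two effects nearly cancel. We now
formulate the motion so that the cancellation is automatic, for any shape and
amplitude. The tool is the conservation law that follows from material isotropy
\cite{ks72,f76}. It plays the role that the conservation of circulation plays
for radiating fluid ellipsoids \cite{mi74}.

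Label the particles of the solid by points $\bX$ of a spherical reference body
with a spherically symmetric mass element $dm$, and let $\bx(\bX,t)$ be their
positions. We make two assumptions.

(a) The stored energy is $U_0+U_1$. The part $U_0$ describes an isotropic,
mirror-symmetric star, and is unchanged by rotations of the labels. The small
part $U_1$ is the source of the permanent deformation, and is quadrupolar:
\be
U_1=-D_{ab}\,S_{ab}[\bx].
\ee
Here $S$ is a symmetric trace-free measure of the star's distortion. It is
unchanged by rigid motions, transforms as a tensor under rotations of the
labels, and respects the mirror symmetry. An example is the cross term in a
strain energy that is quadratic in the difference between the actual and relaxed
shapes \cite{bp71}. By isotropy, the trace-free inertia tensor of the
non-rotating star is proportional to $D$ at first order. We scale $D$ and $S$ so
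that it equals $D$.

(b) The star's shape responds quasi-statically, as is also assumed in
Ref.~\cite{cj01}. No oscillation other than the precession is excited, and a
force that is steady in the rotating frame produces a definite, non-resonant
distortion.

Treat $\Phi^{RR}$ as a given function of position and time in the Lagrangian,
and consider the relabelling
$\delta\bx=(\bm\chi\times\bX)\cdot\nabla_{\!X}\,\bx$. It leaves the distribution
of mass in space unchanged. The kinetic energy, the gravitational energy, $U_0$
and the coupling to $\Phi^{RR}$ are therefore all invariant. In $U_1$, the
relabelling is equivalent to rotating $D$ through $\bm\chi$, so
$-\delta U_1=\bm\chi\cdot\bT[S]$, with $\bT$ defined by Eq.~(\ref{Tdef}).
Noether's theorem gives
\be\label{noether}
\dot{\Lam}=\bT[S],\qquad
\Lam\equiv\int\dot x^i\,(\bX\times\nabla_{\!X})\,x^i\,dm ,
\ee
where components refer to the label axes. This equation is exact, and
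$\Phi^{RR}$ does not appear in it. Radiation reaction changes $\Lam$ only by
changing $S$, and the result is always multiplied by $D$. No torque on the bulge
arises, so none needs to be cancelled.

For $D=0$, let the star rotate steadily and axisymmetrically about a material
direction $\bn$. This configuration defines the body frame. By symmetry $\Lam$
is parallel to $\bn$. Rotating the labels about $\bn$ is the same as rotating
the star in space, so $\bn\cdot\Lam$ is the ordinary angular momentum.
Axisymmetry also fixes the form of $S$. Thus
\be\label{zeroth}
\Lam=I\Omega\,\bn,\qquad
S_{ab}=\tfrac12\lambda_0\Omega^2\left(n_an_b-\tfrac13\delta_{ab}\right),
\ee
where $I$ is now the moment of inertia of the rotating star, and $\lambda_0$ is
a number that depends on $\Omega$.

For $D\ne0$ we {\it define} $\bn$ as the direction of $\Lam$. To first order in
$D$, Eqs.~(\ref{noether}) and (\ref{zeroth}) give
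\be
I\dot{\bn}=-\lambda_0\Omega\,\bn\times\bw .
\ee
This is Eq.~(\ref{euler}) with the time rescaled. The curves followed by $\bn$,
and all averages along them, are the same as for the rigid body. Terms of higher
order in $D$ distort the curves slightly. They cause no secular drift, since
without radiation $E$ and $J$ are conserved.

\section{Radiation reaction for a triaxial elastic body}\label{sec:elasticrr}

\subsection{The radiating quadrupole and the induced shape}

The inertia tensor of the precessing star consists of a part that is
axisymmetric about $\bJ$, and a radiating part that is linear in $D$. The
background is axisymmetric, so the radiating amplitudes must be $\lambda_1A_1$
and $\lambda_2A_2$, for some coefficients $\lambda_m(\Omega)$. The background is
also invariant under time reversal combined with reflection in a plane
containing $\bn$. This operation sends $A_m$ to $A_m^*$, so the $\lambda_m$ are
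real. The Burke-Thorne potential is therefore given by
$\lambda_1\Phi_1+\lambda_2\Phi_2$, with $\Phi_m$ as in Eq.~(\ref{Phim}).

Apart from the slow precession, this potential is steady in the rotating frame.
Its effect on $S$, at fixed $\Lam$, can be computed on the background with
$D=0$. The same two symmetries require that
\be
\delta S=\alpha_1\lambda_1\Phi_1+\alpha_2\lambda_2\Phi_2 ,
\ee
with real coefficients $\alpha_m(\Omega)$. Equation (\ref{noether}) becomes
\be\label{Lamdot}
\dot{\Lam}=-\lambda_0\Omega^2\,\bn\times\bw
+\alpha_1\lambda_1\bT_1+\alpha_2\lambda_2\bT_2 .
\ee

\subsection{Angular momentum balance}

The $\alpha_m$ need not be calculated from a stellar model. By
Eq.~(\ref{zeroth}), $|\Lam|$ and $J$ differ only by bounded terms of relative
order $D/I$, so to leading order their secular rates of change agree. The first
rate follows from Eqs.~(\ref{Lamdot}) and (\ref{Tm}), and the second from the
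quadrupole formula. Equating them gives
\be
\alpha_1\lambda_1\Wb+64\alpha_2\lambda_2\Vb
=\lambda_1^2\Wb+64\lambda_2^2\Vb .
\ee
The coefficients are independent of $D$ and $\bn$, while $\Vb/\Wb$ can take any
positive value (it is $\frac14\tan^2\theta$ for a symmetric top). Hence
$\alpha_m\lambda_m=\lambda_m^2$ for each $m$.

Elasticity thus multiplies the two terms of Eq.~(\ref{sdot0}) by $\lambda_1^2$
and $\lambda_2^2$. Using Eq.~(\ref{ident}) once more, we obtain
\be\label{sdotel}
\dot s=\frac{96\kappa\lambda_2^2\Omega^4}{I}\,F(s),\qquad
g=\frac23+\frac{\lambda_1^2}{48\lambda_2^2},
\ee
where $F$ is still given by $F=-gf-s\Wb$. For small wobble, Eq.~(\ref{Fsmall})
gives
\be\label{smallel}
\frac{\dot\theta}{\theta}=-\frac{\kappa\Omega^4}{I}
\left[\lambda_1^2(d_3-d_1)(d_3-d_2)-8\lambda_2^2(d_2-d_1)^2\right].
\ee

We have made no expansion in $\eom$. As $\Omega\to0$, our normalization of $D$
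gives $\lambda_1,\lambda_2\to1$. Then $\alpha_m\to1$ also, which says that the
static star responds to a trace-free potential $\Psi$ with $S=\Psi$. Applying
this to the centrifugal potential gives $\lambda_0\to1$. The corrections to
these limits are of order $\Omega^2$, like $\eom$ itself, so a slowly rotating
elastic star obeys the rigid-body equations.

For faster rotation, $g$ remains between $2/3$ and $3/4$ as long as
$0<|\lambda_1|<2|\lambda_2|$. At each spin rate the three regimes of
\S\ref{sec:final} are then still present, with the first threshold at
$\delta_1^2/(1+\delta_1)=\lambda_1^2/8\lambda_2^2$. The thresholds and
amplitudes drift toward their rigid-body values as the star slows.

As a check, we can find $\lambda_m$ and $\alpha_m$ separately in the model of
Ref.~\cite{cj01}. There the bulge follows $\Om$, which is tilted from $\bJ$ by
$-\bw/I$. This gives $\lambda_1=1-\eom$ and $\lambda_2=1$. In the same model a
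potential $\Phi$ changes the inertia tensor by $2\Delta I_\Omega\Phi/\Omega^2$,
and so at fixed $\bJ$ it changes $\Om$ by $-2\eom\Phi\bn/\Omega$. The
centrifugal tensor $\frac12\Omega_a\Omega_b$ then changes by $-\eom$ times the
$m=1$ part of $\Phi$. Adding this to the direct response $\Phi$ gives
$\alpha_1=1-\eom$ and $\alpha_2=1$, as required.

\section{Inclusion of a liquid core}\label{sec:core}

Now let the solid be a shell, filled with a barotropic perfect fluid that slips
freely along its inner surface. We extend assumption (b) to the fluid, so that
its inertial modes and its nutation relative to the crust are not excited. Apply
the relabelling of \S\ref{sec:elastic} to the crust alone. The fluid is affected
only by the crust's gravitational field and by the position of its inner
surface, and neither changes. Equation (\ref{noether}) therefore remains exact,
with the integral restricted to the crust. In Eq.~(\ref{zeroth}) we now have
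\be
\Lam=\Ic\,\Omega\,\bn ,
\ee
while $D$ is still the deformation of the {\it whole} star.

The angular momentum argument also survives. By Kelvin's theorem each ring of
fluid keeps its circulation, and hence, to leading order, its angular momentum.
So $J$ and $|\Lam|$ again have the same secular rate of change. We conclude that
Eqs.~(\ref{sdotel}) and (\ref{smallel}) hold with $I\to\Ic$. Cutler and Jones
\cite{cj01} reached this substitution for small axisymmetric wobble, by
combining separate results for an elastic body and a rigid shell. It now follows
within one model, for all shapes and amplitudes. For slow rotation it gives
Eq.~(\ref{main}).

In a real star, friction keeps the core turning with the crust. Following Bondi
and Gold \cite{bg55}, let the core exert the torque
$\Ic(\Om_{\rm core}-\Om_{\rm crust})/\tau_c$. We take $\tau_c$ to be much longer
than the spin period and much shorter than the spin-down time, and we set
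$\lambda_m=1$. The component of this torque along $\bJ$ does not affect $\bn$.
It shares the spin-down with the core, so that Eq.~(\ref{Omdot}) holds with the
total moment of inertia $I$.

The crust's angular velocity transverse to $\bJ$ is
$\dot{\bn}\times\bn=-\Omega\bw/\Ic$. The associated angular momentum,
$-\Omega\bw$, just cancels the transverse part of $D\Om$, so to this order the
core has no transverse angular velocity. The transverse frictional torque is
therefore $\Omega\bw/\tau_c$, and
\be\label{fric}
\dot s=\frac{1}{\Ic}\left[96\kappa\Omega^4F(s)+\frac{2\Wb(s)}{\tau_c}\right].
\ee
Friction breaks the symmetry under $D\to-D$, and always pushes toward the axis
of greatest inertia. A small wobble about that axis grows if and only if
\be\label{thresh}
\kappa\Omega^4\tau_c\left[8(d_2-d_1)^2-(d_3-d_1)(d_3-d_2)\right]>\tfrac32d_3 .
\ee
The results of \S\ref{sec:final} apply when $\kappa\Omega^4|D|\tau_c\gg1$. This
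is compatible with corotation, because the spin-down time exceeds
$1/\kappa\Omega^4|D|$ by a factor of order $I/|D|$.

\section{Conclusions}\label{sec:concl}

Gravitational radiation removes a star's wobble only if its deformation is close
enough to axisymmetric. For slow rotation and negligible friction, a small
wobble about axis 3 evolves at the rate
\begin{align}
\frac{\dot\theta}{\theta}={}&\frac{8\delta^2-\delta-1}{1.8\times10^5\,{\rm yr}}
\left(\frac{10^{44}\,{\rm g\,cm^2}}{\Ic}\right)\nonumber\\
&\times\left(\frac{d_3-d_2}{10^{38}\,{\rm g\,cm^2}}\right)^2
\left(\frac{\nu_s}{\rm kHz}\right)^4,
\end{align}
where $\nu_s=\Omega/2\pi$. The result of Cutler and Jones is the case
$\delta=0$. For $0.42<\delta<2.37$ no steady rotation is stable, and the star
tends to one of the precessing states of \S\ref{sec:final}.

Take $\delta=1$ as an example. While the wobble is small, gw spin-down gives
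$\theta\propto\Omega^{-3I/8\Ic}$, so a star with a thin crust amplifies its
wobble faster than it loses its spin. In the final state $s=0.648\,d_3$,
$\Wb=-gf/s=0.399\,d_3^2$ and $\Vb=0.286\,d_3^2$. The sky-averaged strain near
$\nu_s$ is then a fraction $(\Wb/16\Vb)^{1/2}\approx0.3$ of that near $2\nu_s$.
The spin-down rate is 17\% greater than for steady rotation about the same axis.
No external torque is needed to maintain this signal.

Whether a real NS reaches such a state depends on its internal dissipation. For
$\delta=1$, Eq.~(\ref{thresh}) requires
\be
\nu_s\tau_c>1.5\times10^{8}
\left(\frac{10^{39}\,{\rm g\,cm^2}}{d_3}\right)
\left(\frac{\rm kHz}{\nu_s}\right)^3 .
\ee
For a superfluid core, Alpar and Sauls \cite{as88} estimate
$\nu_s\tau_c\sim400$--$10^4$ (see also Ref.~\cite{ja02}). Friction of that
strength suppresses the instability for any deformation that an ordinary crust
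can support, so the conclusion of Ref.~\cite{cj01} that internal damping
dominates in such stars is unchanged. The instability needs much weaker
dissipation, or a much larger deformation. We have also left out vortex pinning,
electromagnetic torques, and the cracking of the crust, which limits the wobble
angle of a rapid rotator \cite{ja01}. In models that include other weak torques,
Eq.~(\ref{Tm}) supplies the gw term for any shape and any wobble angle.

\begin{thebibliography}{99}

\bibitem{ba73} B. Bertotti and A. M. Anile, Astron. Astrophys. {\bf 28}, 429
(1973). We rely on the account of this paper given in Ref.~\cite{cj01}.

\bibitem{cj01} C. Cutler and D. I. Jones, Phys. Rev. D {\bf 63}, 024002 (2001),
arXiv:gr-qc/0008021.

\bibitem{ja01} D. I. Jones and N. Andersson, Mon. Not. R. Astron. Soc. {\bf
324}, 811 (2001), arXiv:astro-ph/0011063.

\bibitem{ja02} D. I. Jones and N. Andersson, Mon. Not. R. Astron. Soc. {\bf
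331}, 203 (2002), arXiv:gr-qc/0106094.

\bibitem{z80} M. Zimmermann, Phys. Rev. D {\bf 21}, 891 (1980).

\bibitem{vdb05} C. Van Den Broeck, Class. Quantum Grav. {\bf 22}, 1825 (2005),
arXiv:gr-qc/0411030.

\bibitem{gao20} Y. Gao, L. Shao, R. Xu, L. Sun, C. Liu and R.-X. Xu, Mon. Not.
R. Astron. Soc. {\bf 498}, 1826 (2020), arXiv:2007.02528.

\bibitem{he26} F.-Y. He, W.-F. Feng, T. Liu and Y. Wang, arXiv:2612.06776
(2026).

\bibitem{g70} P. Goldreich, Astrophys. J. Lett. {\bf 160}, L11 (1970).

\bibitem{m00} A. Melatos, Mon. Not. R. Astron. Soc. {\bf 313}, 217 (2000),
arXiv:astro-ph/0004035.

\bibitem{w22} I. Wasserman, J. M. Cordes, S. Chatterjee and G. Batra, Astrophys.
J. {\bf 928}, 53 (2022), arXiv:2107.12911.

\bibitem{mtw} C. W. Misner, K. S. Thorne and J. A. Wheeler, {\it Gravitation}
(Freeman, San Francisco, 1973), Chap.~36.

\bibitem{cl07} C. Christopher and C. Li, {\it Limit Cycles of Differential
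Equations} (Birkh\"auser, Basel, 2007).

\bibitem{n17} A. Neishtadt, Nonlinearity {\bf 30}, 2871 (2017).

\bibitem{ks72} J. K. Knowles and E. Sternberg, Arch. Ration. Mech. Anal. {\bf
44}, 187 (1972).

\bibitem{f76} D. C. Fletcher, Arch. Ration. Mech. Anal. {\bf 60}, 329 (1976).

\bibitem{mi74} B. D. Miller, Astrophys. J. {\bf 187}, 609 (1974).

\bibitem{bp71} G. Baym and D. Pines, Ann. Phys. (N.Y.) {\bf 66}, 816 (1971).

\bibitem{bg55} H. Bondi and T. Gold, Mon. Not. R. Astron. Soc. {\bf 115}, 41
(1955).

\bibitem{as88} M. A. Alpar and J. A. Sauls, Astrophys. J. {\bf 327}, 723 (1988).

\end{thebibliography}

\end{document}
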